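\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}
\newtheorem{claim}{Claim}

\def\e{\varepsilon}
\def\cX{{\mathcal X}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hop}{hop}
\DeclareMathOperator{\tim}{time}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Hub and spoke networks on random points: sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in the unit square, a network is a straight-line graph that connects them, possibly through extra junctions. We ask how short a network can be if the average number of hops between two of the points is at most $m+o(1)$. For random points and every fixed $m\geq2$, we show that the minimum length is w.h.p. $(\beta_m+o(1))n^{\gamma_m}$, and we determine $\beta_m$ and $\gamma_m$. Aldous found the exponent for $m=3$ and conjectured that a network built on a regular hexagonal tiling attains the best constant. It does not: the best constant is smaller, and comes from the unique solution of an integral equation. We also prove his second conjecture, on networks of length $O(n^{1/2})$. For random points their least average number of hops is $2\log_2\log n+O(1)$.
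\end{abstract}

\section{Introduction}
Given a set $\cX$ of $n$ points of $D=[0,1]^2$, called {\em cities}, a {\em network} is a finite graph $G$ whose vertices are placed in the plane and include the cities. The other vertices are {\em junctions}. Edges are line segments, and $\len(G)$ is their total length. We let $\hop(x,y)$ be the least number of edges on a path from $x$ to $y$, and $\hop(G)$ its average over pairs of distinct cities. Given a transfer cost $\Delta>0$, a path with $i$ edges and length $\ell$ takes time $(i-1)\Delta+\ell$. We let $\tim(G)$ be the average over pairs of the least such time. Air travel and parcel delivery are the usual examples. The problem is to make $\len(G)$ small while keeping $\hop(G)$ or $\tim(G)$ under control.

Aldous \cite{A} studied this problem for independent uniform cities. (He works in a square of area $n$, so his lengths are $n^{1/2}$ times ours.) Let $c_1$ be the mean distance between two uniform points of $D$, and let $\mu(\alpha)$ be the integral of $|x|^\alpha$ over a regular hexagon of unit area centred at the origin. He showed that $\E\tim(G)\leq2\Delta+c_1+o(1)$, which amounts to three hops on average, requires length of order $n^{4/5}$. His construction tiles $D$ by congruent regular hexagons, joins each city to the centre of its hexagon and joins every two centres. Its length is $(\beta_{\rm hex}+o(1))n^{4/5}$, where
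\[
\beta_{\rm hex}=5\cdot2^{-9/5}c_1^{1/5}\mu(1)^{4/5}.
\]
Conjecture 2 of \cite{A} says that no network has a better constant. He also found the order of magnitude for two hops, and outlined without proof what should happen for four or more. For networks of length $O(n^{1/2})$, he placed the least value of $\hop(G)$ between $(1-o(1))\log_2\log n$ and $(2+o(1))\log_2\log n$. Conjecture 6 of \cite{A} says that the lower bound can be doubled.

More is known when the shape of the network is prescribed. Clementi et al.\ \cite{C} found the order of magnitude of the shortest spanning tree of bounded depth on random points. Carlsson and Jia \cite{CJ} and Buttazzo, Guarino Lo Bianco and Oliviero \cite{BGO} studied continuum models in which every customer uses the nearest hub and the hubs are connected in a specified way. In this paper we optimise over all networks.

We need some constants. Put $\alpha_j=1/(2^{j+1}-1)$ and $\kappa_0=1$, and for $j\geq1$ let
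\[
a_j=\alpha_{j-1}/2,\qquad A_j=\kappa_{j-1}\mu(\alpha_{j-1}),\qquad \kappa_j=\alpha_j^{-1}(a_jA_j)^{1-\alpha_j}.
\]
Writing $F_j(q)=\kappa_jq^{\alpha_j}$, we have $F_0(q)=q$ and
\begin{equation}\label{F}
F_j(q)=\min_{\rho>0}\left(q\rho+A_j\rho^{-a_j}\right)\qquad(j\geq1,\ q>0).
\end{equation}
The minimum is attained when $q=a_jA_j\rho^{-1-a_j}$. Let $c_0$ be the centre of $D$. For $h\geq1$ define
\begin{align*}
\gamma_{2h}&=\frac{2^{h-1}}{2^h-1},&\beta_{2h}&=\int_DF_{h-1}(|x-c_0|)\,dx,\\
\gamma_{2h+1}&=\frac{2^{h+1}}{2^{h+2}-3},&\beta_{2h+1}&=\inf_\rho J(\rho),
\end{align*}
where $\rho$ ranges over measurable functions on $D$ lying between two positive constants, and
\[
J(\rho)=A_h\int_D\rho(x)^{-a_h}\,dx+\frac12\int_D\int_D|x-y|\rho(x)\rho(y)\,dx\,dy.
\]
Thus $\gamma_2,\gamma_3,\gamma_4,\gamma_5$ are $1,\frac45,\frac23,\frac8{13}$.

We say that a sequence $\cX=\cX_n$ is {\em regular} if every axis-parallel square $Q\subseteq D$ of side at least $n^{-1/2}\log n$ contains $(1+o(1))n|Q|$ cities, uniformly in $Q$. Here $|Q|$ denotes area. By the Chernoff bounds and a union bound over squares with corners on a fine grid, random cities have this property with probability $1-o(n^{-1})$. Our results are as follows.

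\begin{theorem}\label{th1}
Fix $m\geq2$ and suppose that $\cX$ is regular.
\begin{enumerate}[(a)]
\item There is a network of length at most $(\beta_m+o(1))n^{\gamma_m}$ in which every two cities are within $m$ hops. It can be chosen without junctions and, for even $m$, to be a tree of depth at most $m/2$.
\item Suppose that $\hop(G)\leq m+o(1)$, or that all but $o(n^2)$ pairs of cities are within $m$ hops in $G$. Then $\len(G)\geq(\beta_m-o(1))n^{\gamma_m}$.
\end{enumerate}
\end{theorem}

For $m=3$, the next theorem disproves Conjecture 2 of \cite{A} and supplies the correct constant.

\begin{theorem}\label{th2}
Let the cities be independent and uniform, and fix $\Delta>0$ and an odd $m\geq3$. Among networks with $\E\tim(G)\leq(m-1)\Delta+c_1+o(1)$, the least possible value of $\E\len(G)$ is $(\beta_m+o(1))n^{\gamma_m}$. Furthermore, $\beta_3<\beta_{\rm hex}$.
\end{theorem}

\begin{Remark}
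Theorem \ref{th1} shows in particular that the shortest spanning tree of depth at most $h$, with a free choice of root, has length $(\beta_{2h}+o(1))n^{\gamma_{2h}}$ w.h.p. It also shows that for even $m$, cycles and junctions do not help to first order.
\end{Remark}

\begin{Remark}
The gain from spacing hubs unevenly is familiar in the continuum models \cite{CJ,BGO}. For $m=3$ the functional $J$ appears in \cite{BGO}, with the total mass of $\rho$ fixed. Our main task is part (b) of Theorem \ref{th1}. In a general network a city may use several hubs, and the hubs need not all be adjacent. We deal with this through a weighted form of Fejes T\'oth's moment theorem, Lemma \ref{moment}.
\end{Remark}

Finally we let the number of hops grow. Part (c) below is Conjecture 6 of \cite{A}.

\begin{theorem}\label{th3}
The $O(1)$ terms below are bounded by absolute constants.
\begin{enumerate}[(a)]
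\item For any $\cX$ and any $16\leq C\leq n^{1/2}$ there is a network of length at most $Cn^{1/2}$ in which every two cities are within $2\log_2\frac{\log n}{\log C}+O(1)$ hops.
\item For independent uniform cities, w.h.p., for all such $C$, every network of length at most $Cn^{1/2}$ has $\hop(G)\geq2\log_2\frac{\log n}{\log C}-O(1)$.
\item Fix $0<\theta<1$ and let $k=k_n$ be integers with $n^{1/2}/k\leq\exp(\log^\theta n)$. Suppose that $\sum_\sigma\big||\cX\cap\sigma|/n-k^{-2}\big|\to0$, the sum being over the cells of the $k\times k$ subdivision of $D$. Then $\len(G)=O(n^{1/2})$ implies $\hop(G)\geq2(1-\theta-o(1))\log_2\log n$.
\end{enumerate}
\end{theorem}

A threshold at depth $\log_2\log n$ also occurs for spanning trees with independent exponential edge lengths; see Angel, Flaxman and Wilson \cite{AFW}.

\section{Upper bound: the proof of Theorem \ref{th1}(a)}\label{upper}
The construction is the easier half, and it introduces the scales that we use later. Let $h=\lfloor m/2\rfloor$ and $h^*=m-h-1$. So $h^*=h-1$ for even $m$ and $h^*=h$ for odd $m$. Put
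\[
L=n^{\gamma_m},\qquad\delta=\frac{\gamma_m-1/2}{10},\qquad r_0=n^{-1/2},\qquad r_{j+1}=Lr_j^2.
\]
Then $r_{j+1}/r_j=Lr_j=n^{10\delta2^j}\geq n^{10\delta}$. The choice of $\gamma_m$ gives
\begin{equation}\label{scales}
r_h=1\ \ (m\text{ even}),\qquad r_h=L^{-1/4}\leq n^{-4\delta}\ \ (m\text{ odd}),\qquad Lr_h^2r_{h^*}^2=1\ \ (\text{all }m).
\end{equation}
For $0\leq j<h$ let $s_j$ be the power of two in $[n^{4\delta}r_j,2n^{4\delta}r_j)$. For odd $m$ let $s_h=1/M$, where $M\geq4$ is a fixed power of two. We partition $D$ into dyadic squares of side $s_j$ and call them {\em $j$-squares}. These partitions are nested, and
\[
n^\delta r_j=o(s_j),\qquad s_j=o(r_{j+1})\qquad(0\leq j\leq h^*).
\]

We first solve the variational problem.

\begin{lemma}\label{var}
Let $m=2h+1$, $a=a_h$ and $A=A_h$.
\begin{enumerate}[(a)]
\item The equation
\begin{equation}\label{EL}
\rho(x)^{1+a}\int_D|x-y|\rho(y)\,dy=aA\qquad(x\in D)
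\end{equation}
has a unique positive continuous solution $\rho_*$. It is not constant, and up to null sets it is the only minimiser of $J$.
\item Define $J_M$ like $J$, with $|x-y|$ replaced by the distance between the $h$-squares containing $x$ and $y$. Then $\liminf_{M\to\infty}\inf_\rho J_M(\rho)\geq\beta_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
On positive continuous functions, the map $\rho\mapsto\big(aA/\int_D|x-y|\rho(y)\,dy\big)^{1/(1+a)}$ contracts the complete metric $\|\log\rho-\log\rho'\|_\infty$ by a factor $1/(1+a)$. Its unique fixed point is $\rho_*$. The integral $\int_D|x-y|\,dy$ is twice as large at a corner of $D$ as at the centre, so $\rho_*$ is not constant.

Let $d(x,y)$ be the kernel of either $J$ or $J_M$. Put $g(x)=\rho_*(x)\int_Dd(x,y)\rho_*(y)\,dy$ and $g_*=aA\rho_*^{-a}$. Write $\rho=\rho_*e^u$. Since $e^{u(x)+u(y)}\geq1+u(x)+u(y)$, the value of the functional at $\rho$ is at least
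\[
\int_D\left(\frac g2+gu+\frac{g_*}ae^{-au}\right)\geq\int_D\left(\frac g2+\frac ga\left(1+\log\frac{g_*}g\right)\right),
\]
where we have minimised over $u$ pointwise. For $J$ we have $g=g_*$ by \eqref{EL}. The right side is then $J(\rho_*)$, and equality forces $u=0$ almost everywhere. For $J_M$ we have $g\to g_*$ uniformly as $M\to\infty$, so the right side tends to $J(\rho_*)$.
\end{proof}

The next lemma explains the functions $F_j$. They give the cost of a forest of depth $j$ when there is a charge for each root.

\begin{lemma}\label{forest}
Let $Q$ be a $j$-square, $0\leq j\leq h^*$. Uniformly for $q,\rho$ in compact subsets of $(0,\infty)$, there are rooted forests of depth at most $j$, containing the cities of $Q$ and lying within $O(r_j)$ of $Q$, with edges of length $O(r_j)$, such that:
\begin{enumerate}[(a)]
\item the length plus $qr_{j+1}$ times the number of roots is at most $(F_j(q)+o(1))L|Q|$;
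\item if $j\geq1$, there are $(1+o(1))\rho|Q|r_j^{-2}$ roots and the length is at most $(A_j\rho^{-a_j}+o(1))L|Q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$ we make every city a root, and (a) holds because $nr_1=L$. For $j\geq1$, (b) implies (a) by \eqref{F}. So it is enough to deduce (b) for $j$ from (a) for $j-1$.

Tile the plane with regular hexagons of area $r_j^2/\rho$. The roots are the centres of the hexagons that meet $Q$. Fix $\eta>0$. For each $(j-1)$-square $Q'\subseteq Q$, let $u$ be the root nearest to the midpoint of $Q'$, at distance $q'r_j$ say. Take the forest given by (a) for $Q'$ and $q=q'+\eta$, and join its roots to $u$. Each new edge has length $q'r_j+O(s_{j-1})\leq qr_j$. The total length is therefore at most
\[
L\sum_{Q'}\big(F_{j-1}(q')+F_{j-1}(\eta)+o(1)\big)|Q'|.
\]
As $s_{j-1}\ll r_j\ll s_j$, the average of $F_{j-1}(q')$ tends to the mean of $F_{j-1}(|x|)$ over a regular hexagon of area $1/\rho$. This mean is $A_j\rho^{-a_j}$. Now let $\eta\to0$ slowly.
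\end{proof}

Suppose that $m$ is even. In each $(h-1)$-square $Q$ use Lemma \ref{forest}(a) with $q=\dist(c_0,Q)+\eta$, and join all the roots to $c_0$. Letting $\eta\to0$ slowly, we get a tree of depth at most $h$ and length at most $(\beta_m+o(1))L$.

Suppose that $m$ is odd. In each $h$-square use Lemma \ref{forest}(b), with $\rho$ equal to the value of $\rho_*$ at the midpoint, and join every two roots. Since $r_h^{-4}=L$, the length is at most $L$ times a quantity that tends to $J(\rho_*)$ as $n\to\infty$ and then $M\to\infty$. We let $M\to\infty$ slowly. Any two cities $x,y$ are then joined by a path with at most $m$ edges, all but one of which have length $o(1)$. Hence
\begin{equation}\label{straight}
\text{this path has length }|x-y|+o(1),\text{ uniformly in }x,y.
\end{equation}

These networks have $O(n)$ edges. To remove the junctions, project them onto $D$ and then merge each with its nearest city. This increases no hop distance, and by regularity it adds $O(n^{1/2}\log n)=o(L)$ to the length. For even $m$ we then pass to a breadth-first search tree from the image of $c_0$.

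\section{Lower bound: the proof of Theorem \ref{th1}(b)}
We begin with a geometric inequality. We then show that almost all routes have the shape of those in Section \ref{upper}, and bound the cost of each level by induction. The top level needs separate arguments for even and odd $m$.

For a weight function $z$ and a set $S$, we write $z(S)$ for the total weight in $S$.

\subsection{A weighted moment inequality}
We use the following theorem of Fejes T\'oth \cite{FT}; see Gruber \cite{G} for a short proof. Let $f$ be non-decreasing on $[0,\infty)$, and let $\Psi(s)$ be the integral of $f(|x|)$ over a regular hexagon of area $s$ centred at the origin. If $Q$ is a convex polygon with at most six sides and $H$ consists of $k\geq1$ points, then
\begin{equation}\label{FTm}
\int_Qf(\dist(x,H))\,dx\geq k\Psi(|Q|/k).
\end{equation}

Let $U$ be a finite family of points with weights $z:U\to[0,1]$. Let $\tau_z(x)$ be the least $t$ for which there is a subfamily $S$ with $z(S)\geq1$ such that all members of $S$ are within distance $t$ of $x$, and all but at most one are within $t/2$. If $z(U)<1$ put $\tau_z=\infty$. Otherwise $\tau_z$ is a minimum of finitely many 2-Lipschitz functions, and so it is 2-Lipschitz. Also
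\begin{equation}\label{sumtau}
\sum_{u\in S}|x-u|\geq\tau_z(x)\qquad\text{whenever }z(S)\geq1,
\end{equation}
because only the largest term of a sum can exceed half of it.

\begin{lemma}\label{moment}
Let $0<\alpha\leq1$ and $\lambda>0$. Define $s$ by $\lambda=\frac\alpha2\mu(\alpha)s^{1+\alpha/2}$, and let $R$ be the circumradius of a regular hexagon of area $s$. Then for every square $Q$ and all $U,z$,
\[
\lambda z(U)+\int_Q\min(\tau_z(x),R)^\alpha\,dx\geq\Phi|Q|,\qquad\text{where }\Phi=\min_{\rho>0}\left(\lambda\rho+\mu(\alpha)\rho^{-\alpha/2}\right).
\]
\end{lemma}
\begin{proof}
Take $f(r)=\min(r,R)^\alpha$. The derivative $\Psi'(t)$ is the mean of $f(|x|)$ over the boundary of the hexagon of area $t$, so $\Psi$ is convex. For $t\leq s$ we have $\Psi(t)=\mu(\alpha)t^{1+\alpha/2}$. The minimum defining $\Phi$ is attained at $\rho=1/s$, which gives $\Psi'(s)=\Phi$ and $\Psi(s)=\Phi s-\lambda$. Thus $\Psi(t)\geq\Phi t-\lambda$ for all $t$. By \eqref{FTm}, every finite $H$ satisfies
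\begin{equation}\label{integral}
\lambda|H|+\int_Qf(\dist(x,H))\,dx\geq\Phi|Q|.
\end{equation}
This includes $H=\emptyset$, since $\Phi=\Psi'(s)\leq R^\alpha$.

Let $\phi(r)=R^\alpha-f(r)$ and $\Gamma=\int_{\mathbb R^2}\phi(|x|)\,dx=\pi\alpha R^{2+\alpha}/(2+\alpha)$. Now $\lambda$ is $\alpha/2$ times the integral of $|x|^\alpha$ over a hexagon that contains the disc of radius $\sqrt3R/2$. Hence
\begin{equation}\label{half}
\lambda\geq(\sqrt3/2)^{2+\alpha}\,\Gamma\geq\Gamma/2.
\end{equation}

We round the weights at a random threshold. Let $\xi$ be uniform in $[1/2,1]$ and let $H=\{u:z(u)\geq\xi\}$. Then $u\in H$ with probability $p_u=\max(2z(u)-1,0)$. The weight left over is $e_u=z(u)-p_u=\min(z(u),1-z(u))$. We claim that for every $x$,
\begin{equation}\label{point}
\phi(\tau_z(x))\leq\E\,\phi(\dist(x,H))+2\sum_{u\in U}e_u\,\phi(2|x-u|).
\end{equation}
We may assume that $\tau_z(x)<\infty$. Let $S$ attain $\tau_z(x)$, and let $u^*$ be a member of $S$ furthest from $x$. Since $\phi$ is non-negative and non-increasing, the right side of \eqref{point} is at least $\phi(\tau_z(x))$ times
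\[
\max_{u\in S}p_u+2\sum_{u\in S\setminus\{u^*\}}e_u.
\]
If some $u\in S\setminus\{u^*\}$ has $z(u)>1/2$, this factor is at least $p_u+2e_u=1$. Otherwise it is at least $2z(u^*)-1+2z(S\setminus\{u^*\})\geq1$. This proves \eqref{point}.

The function $\phi(2|x-u|)$ has integral $\Gamma/4$ over the plane. So by \eqref{half}, the last term of \eqref{point} has integral at most $\lambda\sum_ue_u=\lambda(z(U)-\E|H|)$. Integrating \eqref{point} over $Q$ and rearranging, we get
\[
\lambda z(U)+\int_Qf(\tau_z(x))\,dx\geq\E\left(\lambda|H|+\int_Qf(\dist(x,H))\,dx\right).
\]
The lemma now follows from \eqref{integral}.
\end{proof}

\subsection{The shape of a route}
From now on we assume, as we may, that $\len(G)\leq L\log n$. Projection onto $D$ shortens edges, so we also assume that all vertices lie in $D$. (Distinct vertices may have the same position.) We write $X\lesssim Y$ if $X\leq Y\log^{O(1)}n$, where the exponent depends only on $m$. By regularity, a disc of radius $s\geq r_0$ contains $\lesssim ns^2$ cities.

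Call a city $x$ {\em typical} if, for each $s=2^in^{-1/2}\log n\leq4$ with $i=0,1,\ldots$, no edge longer than $Ls^2\log^3n$ has an endpoint within distance $s$ of $x$. For given $s$ there are at most $s^{-2}\log^{-2}n$ such edges, and each excludes $O(ns^2)$ cities. So all but $O(n/\log n)$ cities are typical. If $x$ is typical then
\begin{equation}\label{typ}
|v-v'|\lesssim L(|v-x|+r_0)^2\qquad\text{for every edge }vv'.
\end{equation}

A {\em walk} is a sequence of vertices in which consecutive terms are adjacent or equal. Let $x=v_0,v_1,\ldots$ be a walk from a typical city, and put $t_i=(|v_i-x|+r_0)/r_i$. Then $t_0=1$. By \eqref{typ} and $Lr_0\geq1$ we have $t_{i+1}\lesssim t_i^2$. Consequently
\begin{gather}
|v_i-x|\lesssim r_i\qquad(0\leq i\leq h),\label{reach}\\
\text{if }|v_i-x|<n^{-\delta}r_i\text{ for some }1\leq i\leq h,\text{ then }|v_h-x|\lesssim n^{-\delta}r_h.\label{short}
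\end{gather}

We next define a set $W$ of possible top level hubs. For odd $m$, it consists of the endpoints of edges of length at least $1/(2\log n)$, so that $|W|\lesssim L$. For even $m$, let $g_u$ be the number of edges at $u$ of length at least $n^{-\delta}/2$, and let $W=\{u:g_u\geq Ln^{-2\delta}\}$. Here $\sum_ug_u\lesssim Ln^\delta$, and so $|W|\lesssim n^{3\delta}$.

A city is {\em good} if
\begin{enumerate}[(i)]
\item it is typical,
\item it is further than $n^\delta r_{h-1}$ from every vertex of $W$, and
\item for $1\leq j\leq h^*$, it is further than $n^\delta r_j$ from the boundary of its $j$-square.
\end{enumerate}
The proportion of cities failing (ii) is $O(|W|n^{2\delta}r_{h-1}^2)$. By \eqref{scales} this is $\lesssim n^{2\delta}r_h\leq n^{-2\delta}$ for odd $m$, and $\lesssim n^{-15\delta}$ for even $m$. The proportion failing (iii) is $O(\sum_jn^\delta r_j/s_j)=o(1)$. So all but $o(n)$ cities are good.

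A {\em climb} from a good city $x$ is a path $x=v_0,v_1,\ldots,v_h$ such that $v_h\in W$ and
\begin{equation}\label{climb}
n^{-\delta}r_i\leq|v_i-x|\leq n^\delta r_i\qquad(1\leq i\leq h).
\end{equation}

\begin{lemma}\label{shape}
All but $o(n^2)$ pairs of cities $x,y$ have the following property. Both are good, and in every walk $x=v_0,\ldots,v_m=y$, the parts $v_0,\ldots,v_h$ and $v_m,\ldots,v_{m-h}$ are climbs. In particular, only $o(n^2)$ pairs are within $m-1$ hops.
\end{lemma}
\begin{proof}
We discard the $o(n^2)$ pairs that contain a city which is not good, or have $|x-y|<1/\log n$. The upper bounds in \eqref{climb} follow from \eqref{reach}. Also $|v_{h+1}-y|\lesssim r_{h^*}$, which is at most a negative power of $n$.

Suppose that a lower bound in \eqref{climb} fails at the $x$ end. Then $|v_h-x|\lesssim n^{-\delta}r_h$ by \eqref{short}, and so $v_hv_{h+1}$ is an edge of length at least $1/(2\log n)$. There are $\lesssim L$ such edges, and each accounts for $\lesssim n^{2-2\delta}r_h^2r_{h^*}^2$ pairs. By \eqref{scales} the total is $\lesssim n^{2-2\delta}$. We discard these pairs, and do the same at the $y$ end.

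It remains to check that the two parts end in $W$. For odd $m$ this holds because the middle edge has length at least $1/(2\log n)$. For even $m$, the two edges of the walk at $u=v_h$ have length at least $n^{-\delta}/2$. Their other ends are within distance $\lesssim r_{h-1}$ of $x$ and $y$ respectively. So $u$ is the middle vertex for $\lesssim(g_unr_{h-1}^2)^2=(g_un/L)^2$ pairs. The sum of this over $u\notin W$ is $\lesssim(n/L)^2\cdot Ln^{-2\delta}\cdot Ln^\delta=n^{2-\delta}$.

Finally, a path with fewer than $m$ edges can be padded to a walk with $v_1=v_0$, and this violates \eqref{climb}.
\end{proof}

Let $f_-$ and $f_+$ be the proportions of pairs with $\hop(x,y)<m$ and $\hop(x,y)>m$. Then
\begin{equation}\label{fpm}
\hop(G)\geq m+f_+-mf_-.
\end{equation}
Lemma \ref{shape} gives $f_-=o(1)$, so either hypothesis of Theorem \ref{th1}(b) gives $f_+=o(1)$. Call a pair {\em served} if it is within $m$ hops and has the property in Lemma \ref{shape}. All but $o(n^2)$ pairs are served.

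Let $E_i$ be the set of directed edges that occur as $v_{i-1}v_i$ in some climb. Their lengths lie in $[n^{-\delta}r_i/2,\,2n^\delta r_i]$, and these intervals are disjoint for different $i$. Moreover, no edge lies in $E_i$ in both directions. For $i=h$ this is because heads are in $W$, while by (ii) tails are not. For $i<h$, a head is incident with an edge of length at least $n^{-\delta}r_{i+1}/2\geq n^{9\delta}r_i/2$, while by \eqref{typ} all edges at a tail have length $\lesssim n^{2\delta}r_i$. So each edge of $G$ occurs at most once in $E_1,\ldots,E_h$.

Let $S_j(x)$ be the set of vertices that occur as $v_j$ in a climb from $x$. Let $\omega_j(v)$ be the total length of the edges of $E_j$ with tail $v$. Each $u\in S_j(x)$ is the head of an edge of $E_j$ whose tail is in $S_{j-1}(x)$. By \eqref{climb}, this edge has length at least $(1-n^{-8\delta})|u-x|$. Therefore
\begin{equation}\label{up}
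\omega_j(S_{j-1}(x))\geq(1-n^{-8\delta})\sum_{u\in S_j(x)}|u-x|\qquad(1\leq j\leq h).
\end{equation}

\subsection{The lower levels}
For a $j$-square $Q$, let $\ell_j(Q)$ be the total length of the edges of $E_1,\ldots,E_j$ with tail in $Q$. Thus $\ell_0(Q)=0$, and for $j\geq1$,
\begin{equation}\label{split}
\ell_j(Q)=\sum_{Q'}\big(\omega_j(Q')+\ell_{j-1}(Q')\big),
\end{equation}
where $Q'$ runs over the $(j-1)$-squares in $Q$. The next lemma is the converse of Lemma \ref{forest}(a). It allows the charge for a root to be shared among several vertices.

\begin{lemma}\label{local}
Fix $0\leq j\leq h^*$ and $\e,q_1>0$. There is a constant $K>0$ such that the following holds for large $n$. Let $Q$ be a $j$-square, let $0\leq q\leq q_1$, and let $\omega$ be any non-negative weight function on the vertices. Call a city $x\in Q$ {\em paid} if it is good and $\omega(S_j(x))\geq qr_{j+1}$. If $b(Q)$ cities of $Q$ are not paid, then
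\[
\omega(Q)+\ell_j(Q)\geq L\left((F_j(q)-\e)|Q|-\frac{Kb(Q)}n\right).
\]
\end{lemma}
\begin{proof}
We use induction on $j$. If $j=0$ then $S_0(x)\subseteq\{x\}$, so $\omega(Q)\geq qr_1((1-o(1))n|Q|-b(Q))$. Since $nr_1=L$, we can take $K=q_1$.

Let $j\geq1$. We may assume that $q>0$. Give each vertex $u\in Q$ the weight $z(u)=\min(1,\omega(u)/(qr_{j+1}))$. Take $\alpha=\alpha_{j-1}$ and $\lambda=q/\kappa_{j-1}$ in Lemma \ref{moment}. The resulting $R$ is at most a constant $R_1$ that depends only on $j$ and $q_1$. Put $t(x)=\min(\tau_z(x)/r_j,R)$. We apply Lemma \ref{moment} with lengths measured in units of $r_j$, and multiply by $\kappa_{j-1}Lr_j^2$. Using \eqref{F} and $\omega(Q)\geq qr_{j+1}z(Q)$, we obtain
\begin{equation}\label{step}
\omega(Q)+L\int_QF_{j-1}(t(x))\,dx\geq LF_j(q)|Q|.
\end{equation}

Let $Q'\subseteq Q$ be a $(j-1)$-square and put $q'=(1-n^{-8\delta})\inf_{Q'}t\leq R_1$. If $x\in Q'$ is paid, then $S_j(x)\subseteq Q$ by (iii), and $z(S_j(x))\geq1$. So \eqref{sumtau} and \eqref{up} give $\omega_j(S_{j-1}(x))\geq q'r_j$. This says that $x$ is also paid at level $j-1$, for the weights $\omega_j$ and the value $q'$. The inductive hypothesis, with parameters $\e/2$ and $R_1$, gives
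\[
\omega_j(Q')+\ell_{j-1}(Q')\geq L\left((F_{j-1}(q')-\e/2)|Q'|-\frac{Kb(Q')}n\right).
\]
Here $b(Q')$ counts the cities of $Q'$ that are not paid at level $j$.

Since $\tau_z$ is 2-Lipschitz or identically infinite, $t$ varies by $O(s_{j-1}/r_j)=o(1)$ on $Q'$. As $F_{j-1}$ is uniformly continuous, $F_{j-1}(q')\geq F_{j-1}(t(x))-\e/2$ throughout $Q'$ for large $n$. We sum over $Q'$ and apply \eqref{split} and \eqref{step}.
\end{proof}

\subsection{The top level: even $m$}
For a good city $x$, let $B_x$ be the closed disc with centre $x$ and radius $\sum_{u\in S_h(x)}|u-x|$. If $x,y$ is a served pair, then $S_h(x)$ and $S_h(y)$ share the middle vertex of a route.

\begin{claim}\label{helly}
If three cities are pairwise served, then their discs have a common point.
\end{claim}
\begin{proof}
For each of the three pairs choose a shared vertex. If two choices are the same vertex, then it lies in all three discs. Otherwise call them $u,v,w$, where $|v-w|$ is the largest of the three distances. Two of the cities have $u$ in their set $S_h$, and hence in their disc. The third city $x$ has $v,w\in S_h(x)$. Ptolemy's inequality gives
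\[
|x-u|\,|v-w|\leq|x-v|\,|u-w|+|x-w|\,|u-v|\leq(|x-v|+|x-w|)\,|v-w|.
\]
So $u\in B_x$. (If $|v-w|=0$ then the three vertices have the same position, and again $u\in B_x$.)
\end{proof}

We use the fractional Helly theorem of Katchalski and Liu \cite{KL}, in the form proved by Kalai \cite{K}. It says that if a proportion at least $1-\e$ of the triples from a finite family of planar convex sets intersect, then some point lies in a proportion at least $1-\e^{1/3}$ of the sets. By Claim \ref{helly}, some point $c$ lies in $B_x$ for all but $o(n)$ cities $x$. After projecting, we may assume that $c\in D$. For these cities \eqref{up} gives
\[
\omega_h(S_{h-1}(x))\geq(1-n^{-8\delta})|x-c|.
\]
Recall that $r_h=1$. In each $(h-1)$-square $Q$ we apply Lemma \ref{local} with $\omega=\omega_h$ and $q=(1-n^{-8\delta})\dist(c,Q)\leq\sqrt2$. Only $o(n)$ cities are unpaid altogether. So for every $\e>0$,
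\[
\len(G)\geq\sum_Q\big(\omega_h(Q)+\ell_{h-1}(Q)\big)\geq L\left(\int_DF_{h-1}(|x-c|)\,dx-\e-o(1)\right).
\]
The integrand increases with $|x-c|$. Moving either coordinate of $c$ to $1/2$ therefore cannot increase the integral, which is thus at least $\beta_m$. This proves Theorem \ref{th1}(b) for even $m$.

\subsection{The top level: odd $m$}
Write $a=a_h$, $A=A_h$ and $N=L^{1/2}$, so that $N=r_h^{-2}=r_{h+1}$. Suppose that $\len(G)/L$ tends to a finite limit $\Lambda$ along a subsequence. We must show that $\Lambda\geq\beta_m$.

Fix $M$ and $\eta>0$. There are only $M^2$ $h$-squares. So along a further subsequence, $\ell_h(Q)/(L|Q|)$ tends to a finite limit $\sigma_Q$ for each of them. Define $\rho_Q>0$ by
\[
A\rho_Q^{-a}=\sigma_Q+\eta.
\]
The next claim says that $Q$ behaves as if it had at least $\rho_QN|Q|$ hubs with disjoint sets of users.

\begin{claim}\label{pack}
For each $h$-square $Q$ there is a constant $B$ such that, for large $n$, the good cities of $Q$ can be given weights $0\leq w(x)\leq BN/n$ satisfying
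\[
w(Q)\geq\rho_QN|Q|\qquad\text{and}\qquad\sum_{x\in Q:\,u\in S_h(x)}w(x)\leq1\text{ for every vertex }u.
\]
\end{claim}
\begin{proof}
Let $q=aA\rho_Q^{-1-a}$. By \eqref{F}, $F_h(q)=q\rho_Q+\sigma_Q+\eta$. Choose $0<\e<1$ so small that
\begin{equation}\label{eps}
\frac{\e q\rho_Q}{1-\e}+2\e<\eta.
\end{equation}
Let $K$ be given by Lemma \ref{local} for $j=h$, this $\e$ and $q_1=q$. Put $B=K\rho_Q/\e^2$.

Consider the linear program that maximises $w(Q)$ subject to the other constraints in the claim. Suppose that its value is less than $\rho_QN|Q|$. By duality there are vertex weights $z\geq0$ with
\[
\sum_uz(u)+\frac{BN}n\sum_{x\in Q\text{ good}}\max\big(1-z(S_h(x)),0\big)<\rho_QN|Q|.
\]
So at most $\rho_Qn|Q|/(\e B)=\e n|Q|/K$ good cities of $Q$ have $z(S_h(x))<1-\e$. The other good cities are paid for the weights $\omega=qNz/(1-\e)$. We apply Lemma \ref{local} and divide by $L|Q|$, getting
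\[
\frac{q\rho_Q}{1-\e}+\sigma_Q\geq F_h(q)-2\e-o(1)=q\rho_Q+\sigma_Q+\eta-2\e-o(1).
\]
For large $n$ this contradicts \eqref{eps}.
\end{proof}

Let $Q,Q'$ be $h$-squares at positive distance. Give the pair $(x,y)\in Q\times Q'$ of good cities the weight $w(x)w(y)=O(N^2/n^2)$. Only $o(n^2)$ pairs are not served, so the served pairs have total weight at least
\begin{equation}\label{count}
\big(\rho_Q\rho_{Q'}|Q||Q'|-o(1)\big)L.
\end{equation}
Each served pair has a middle edge from some $u\in S_h(x)\subseteq Q$ to some $u'\in S_h(y)\subseteq Q'$. By Claim \ref{pack}, the pairs that can use a given edge $uu'$ in this way have total weight at most one. Hence \eqref{count} is a lower bound on the number of edges between $Q$ and $Q'$.

These edges have length at least $\dist(Q,Q')\geq1/M$. They are not among $E_1,\ldots,E_h$, whose lengths are at most $2n^\delta r_h=o(1)$. Let $\rho$ be the function equal to $\rho_Q$ on each $Q$. Adding up the two kinds of edge,
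\[
\Lambda\geq\sum_Q\sigma_Q|Q|+\frac12\sum_{Q,Q'}\dist(Q,Q')\rho_Q\rho_{Q'}|Q||Q'|=J_M(\rho)-\eta.
\]
So $\Lambda\geq\inf J_M$ for every $M$, and Lemma \ref{var}(b) gives $\Lambda\geq\beta_m$. The proof of Theorem \ref{th1} is complete.

\section{Proof of Theorem \ref{th2}}
When the cities are regular we use the network with junctions from Section \ref{upper}. By \eqref{straight}, the time between $x$ and $y$ is at most $(m-1)\Delta+|x-y|+o(1)$. Otherwise we join every city to $c_0$. This happens with probability $o(n^{-1})$, and so contributes $o(1)$ to both expectations. This proves the upper bound.

For the lower bound we may assume that $\E\len(G)=O(L)$. Then w.h.p. the cities are regular and $\len(G)\leq L\log n$, so Lemma \ref{shape} gives $\E f_-=o(1)$. The time between $x$ and $y$ is at least $(\hop(x,y)-1)\Delta+|x-y|$. The hypothesis therefore implies $\E\hop(G)\leq m+o(1)$, and \eqref{fpm} gives $\E f_+=o(1)$. By Markov's inequality $f_+=o(1)$ w.h.p. Theorem \ref{th1}(b) now shows that $\len(G)\geq(\beta_m-o(1))L$ w.h.p., and hence in expectation.

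When $m=3$ and $\rho$ is constant, $J(\rho)=\mu(1)\rho^{-1/2}+c_1\rho^2/2$. The minimum of this expression is $\beta_{\rm hex}$. By Lemma \ref{var}(a) no constant function minimises $J$, and so $\beta_3<\beta_{\rm hex}$.

\section{Proof of Theorem \ref{th3}}
For (a) we adjust the scales in the hierarchical construction of \cite{A}. Let $C'=C/8\geq2$. For $i\geq1$ let $d_i$ be the least power of two that is at least $\min(1,2^i(C')^{2^i-1}n^{-1/2})$. Join each city to the centre of its dyadic square of side $d_1$. While $d_i<1$, join the centre of each dyadic square of side $d_i$ to the centre of the dyadic square of side $d_{i+1}$ that contains it. The length is at most
\[
nd_1+\sum_{i:\,d_i<1}\frac{d_{i+1}}{d_i^2}\leq4C'n^{1/2}+\sum_{i\geq1}2^{2-i}C'n^{1/2}=Cn^{1/2}.
\]
We have $d_i=1$ once $2^i\geq\log n/\log C'$, and $\log C'\geq\frac14\log C$. So the tree has depth at most $\log_2\frac{\log n}{\log C}+O(1)$, which proves (a).

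The lower bound in \cite{A} uses the scarcity of long edges to limit how fast one can spread out from a central vertex. We use the same scarcity starting from a typical city, which lets us work from both ends of a route.

\begin{lemma}\label{loglog}
Let $k\geq2$, $\Lambda\geq2k$ and $0\leq\eta\leq1/3$. Suppose that for all $\e$, every union of cells of the $k\times k$ subdivision of $D$ with total area $\e$ contains at most $(2\e^{1/2}+\eta)n$ cities. If $\len(G)\leq\Lambda$ then
\[
\hop(G)\geq2(1-3\eta)I-O(1),\qquad\text{where }I=\log_2\frac{\log\Lambda}{\log(\Lambda/k)}.
\]
\end{lemma}
\begin{proof}
For $t\geq1$ put $d_0=1/k$ and $d_{i+1}=2^{i+t+1}\Lambda d_i^2$. Note that $d_{i+1}\geq2d_i$. Mark a cell if, for some $i\geq0$, it comes within distance $d_i$ of an endpoint of an edge longer than $d_{i+1}/2$. There are at most $2^{-i-t}d_i^{-2}$ such edges, and each endpoint marks area at most $(2d_i+2/k)^2\leq16d_i^2$. So the marked area is at most $64\cdot2^{-t}$, and it contains at most $(16\cdot2^{-t/2}+\eta)n$ cities.

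Let $x$ be a city in an unmarked cell. Since $d_i+d_{i+1}/2\leq d_{i+1}$, induction shows that all vertices within $i$ hops of $x$ are within distance $d_i$ of $x$.

The numbers $e_i=2^{i+t+2}\Lambda d_i$ satisfy $e_{i+1}=e_i^2$ and $e_0\leq(\Lambda/k)^{t+3}$. Given an integer $0\leq i\leq I-3$, take $t=t_i=2^{I-i-1}-3\geq1$. Then $e_i\leq\Lambda^{1/2}$, and so $d_i\leq\Lambda^{-1/2}\leq k^{-1/2}$. Two cities in unmarked cells that are within $2i$ hops are therefore within distance $2k^{-1/2}$. The cells meeting a disc of this radius have area at most $36/k$. It follows that the proportion of the $n^2$ ordered pairs that are within $2i$ hops is at most
\[
\pi_i=3\eta+32\cdot2^{-t_i/2}+12k^{-1/2}.
\]
Every integer $l\geq0$ satisfies $l\geq2|\{i\geq0:l>2i\}|-1$. Hence $\hop(G)\geq2\sum_{0\leq i\leq I-3}(1-\pi_i)-1$. Finally $\sum_i2^{-t_i/2}=O(1)$, and $Ik^{-1/2}=O(1)$ because $I\leq\log_2(1+\log_2k)$.
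\end{proof}

For (b) take $k=\lceil n^{1/2}\rceil$ and $\Lambda=Cn^{1/2}$. The events that two given cities share a cell are pairwise independent, each with probability at most $1/n$. By Chebyshev's inequality, $\sum_\sigma|\cX\cap\sigma|^2\leq3n$ w.h.p. The Cauchy--Schwarz inequality then shows that $\e k^2$ cells contain at most $(3\e k^2n)^{1/2}\leq2\e^{1/2}n$ cities. So Lemma \ref{loglog} applies with $\eta=0$, and $I\geq\log_2\frac{\log n}{\log C}-1$.

For (c), the hypothesis of Lemma \ref{loglog} holds with $\eta=o(1)$. Take $\Lambda=\max(\len(G),n^{1/2},2k)$. Then $\log(\Lambda/k)\leq\log^\theta n+O(1)$, and so $I\geq(1-\theta-o(1))\log_2\log n$.

\section{Summary and open questions}
We have found the asymptotic length of the shortest network for every fixed number of hops, and settled both conjectures of \cite{A}. For even $m$ our constant concerns $\hop(G)$ only. The optimal trees make long detours through the centre of $D$, and Aldous showed for $m=2$ that avoiding such detours costs an unbounded factor. The sharp trade-off between length and detour for even $m$ remains open.

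It would also be interesting to know whether every near-optimal network with odd $m$ has its hubs distributed according to $\rho_*$ and arranged locally in a hexagonal pattern. In dimensions three and higher we would expect the hexagonal moments to be replaced by quantization constants. Our proof does not give this, since Lemma \ref{moment} depends on knowing the optimal cell.

\end{document}
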